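\documentclass[11pt]{iopart}

\usepackage{amsbsy,amssymb,mathrsfs}

\newcommand{\nn}{\nonumber}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tu}{\tilde u}
\newcommand{\hf}{\frac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Gravitational perturbations on non-vacuum LRS class II space-times]{Gravitational perturbations on non-vacuum LRS class II space-times: master equations for the polar harmonic amplitudes}
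\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burston obtained decoupled equations for the {\it gravito-electromagnetic} (GEM) scalars on vacuum {\it locally rotationally symmetric} (LRS) class II space-times. We treat the polar sector when the background carries scalar fields and an electric field, has arbitrary time dependence, and has any dimension $n+2\geq4$. Wherever a generalized Zerilli denominator is non-zero, the radiative perturbations modulo gauge correspond one-to-one with the solutions of an explicit, unconstrained, self-adjoint wave system. The metric and the gravito-electric scalar are recovered by differentiation alone. For one scalar field the system is a single complex wave equation with a $U(1)$ connection. In vacuum it reduces to the Zerilli equation and returns Burston's polar amplitude.
\end{abstract}

\maketitle

\section{Introduction}

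In a series of papers ending with \cite{Burston}, Burston used the 1+1+2 formalism of Clarkson and Barrett \cite{Clarkson} to decouple the first-order {\it gravito-electromagnetic} (GEM) system on vacuum LRS class II space-times. The last paper concerns the GEM scalars $\ce$ and $\ch$. Its polar (even-parity) result is a wave equation of Regge-Wheeler (RW) type \cite{RW} for the amplitude which, in the notation of that paper, is
\begin{eqnarray}
\fl \Re[\Xi_V]=\Bigl(2K-\frac{k^2}{r^2}\Bigr)\Bigl\{X_V-\frac32\,\ce\,r\Bigl[\phi\,\zeta_T+\Bigl(\Sigma-\frac23\theta\Bigr)\Sigma_T+\Pi_T\Bigr]\Bigr\}.\label{xi}
\end{eqnarray}
Here $X_V$ is the amplitude of the 2-gradient of $\ce$, while $\zeta_T$ and $\Sigma_T$ are shears and $\Pi_T$ is an anisotropic stress. A related curvature variable appears in \cite{MP,Poisson}. Pere\~niguez \cite{Per} has since written the curvature equations on general spherical backgrounds, and decoupled them in vacuum.

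With matter in the background, the axial sector, which contains $\ch$, has the master equation of Gerlach and Sengupta \cite{GS}. The polar sector is harder. The Zerilli-Moncrief equation \cite{Zerilli,Moncrief} was extended to charged black holes in all dimensions by Kodama and Ishibashi \cite{KI}. Jansen, Rostworowski and Rutkowski \cite{JRR} then found coupled wave equations for all {\it time-independent} Einstein-Maxwell-scalar backgrounds with maximally symmetric sheets. For time-dependent backgrounds there are gauge-invariant evolution systems \cite{MG}, and master equations in special cases such as Friedmann universes \cite{Ros}. The closest work is that of Brizuela \cite{Briz}, who isolated two gauge-invariant canonical pairs for a dynamical massless scalar field. That construction depends on a foliation and divides by the radial derivative of $r$. Its Hamilton equations contain up to six radial derivatives before further simplification.

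This paper gives covariant polar wave equations on backgrounds with arbitrary time dependence, for any number of scalar fields and in any dimension. Section \ref{sys} sets out the background and first-order equations. Section \ref{dec} derives the master system, proves that it is equivalent to the linearized field equations, and relates it to \eref{xi}. Two ideas are borrowed. The 1-form $z_a$ below extends the covariant Zerilli 1-form of \cite{ST,COS}. The use of a non-symmetric auxiliary tensor is suggested by the zweibein formulation of dilaton gravity \cite{GKV}.

\section{Non-vacuum LRS class II system}\label{sys}

\subsection{Background}

We set $8\pi G=1$ and take the Lagrangian
\begin{eqnarray}
\hf R-\hf\ip{\na_\mu\vp}{\na^\mu\vp}-V(\vp)-\frac14Z(\vp)F_{\mu\nu}F^{\mu\nu}.
\end{eqnarray}
The field $\vp$ takes values in a Riemannian manifold with metric $\ip{\cdot}{\cdot}$ and curvature $\Rm(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$. The smooth functions $V$ and $Z>0$ are arbitrary, and $V$ includes any cosmological constant. Primes denote gradients and Hessians on the target manifold. The background is
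\begin{eqnarray}
\fl \rmd s^2=\check g_{ab}\,\rmd x^a\rmd x^b+r^2\gamma_{AB}\,\rmd y^A\rmd y^B,\qquad \check g_{ab}=r^{2-n}g_{ab},\qquad Zr^nF_{ab}=q\,\check\epsilon_{ab}.
\end{eqnarray}
The sheet metric $\gamma_{AB}$ has dimension $n\geq2$ and constant curvature $\kappa$, and the charge $q$ is constant. The Lorentzian 2-metric $g_{ab}$, the radius $r>0$ and $\vp$ depend on both coordinates $x^a$. For $n=2$ this is the LRS class II metric.

From now on $\na$, $\Box$, $\epsilon_{ab}$, dot products and index positions refer to $g_{ab}$. The derivative $\na$ includes the connection pulled back from the target. For a harmonic index $k$ we define
\begin{eqnarray}
\fl \be:=\frac{n-2}n,\qquad \rho:=r^{n/2},\qquad v_a:=\na_a\ln\rho,\qquad \vp_a:=\na_a\vp,\qquad T_{ab}:=\ip{\vp_a}{\vp_b},\\
\fl \la_0:=(1+\be)(k^2-n\kappa),\qquad \tl:=\frac{2q^2}{Z\rho^{2+2\be}},\qquad \la:=\la_0+\tl,\qquad 2\hat\kappa:=(1+\be)k^2-\la,\\
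\fl W:=r^2V+\frac14\tl-\hf n(n-1)\kappa,\qquad 2c:=\hf T-(1-\be)v^2-\frac W{\rho^2},\qquad T:={T^a}_a.\label{cdef}
\end{eqnarray}
In four dimensions $\be=0$ and $\rho=r$. As a function of $(\rho,\vp,q)$, $W$ satisfies $\rho\,\partial_\rho W=2(1-\be)W+2\hat\kappa$. The background equations are
\begin{eqnarray}
E_{ab}:=\na_av_b+(1+\be)v_av_b+\hf T_{ab}-c\,g_{ab}=0,\label{b1}\\
J:=\Box\vp+2v^a\vp_a-\rho^{-2}W'=0,\label{b2}\\
\ck=\hf T-(1-\be)v^2+\rho^{-2}\hat\kappa,\label{b3}
\end{eqnarray}
where $\ck$ is the Gaussian curvature of $g_{ab}$. Indeed $G_{ab}-\ct_{ab}=-2(E_{ab}-g_{ab}\trc E)$, with $\ct_{\mu\nu}$ the energy-momentum tensor, and \eref{b3} is then the sheet component of Einstein's equations. The generalized Zerilli denominator is
\begin{eqnarray}
H:=k^2+2\rho^2(c-v^2).\label{Hdef}
\end{eqnarray}

\subsection{First-order polar equations}

Let $D_A$ be the connection of $\gamma_{AB}$, and let $D^AD_AQ=-k^2Q$ with $k^2>\max(0,n\kappa)$. On spheres these are the multipoles $\ell\geq2$. For such harmonics the RW gauge exists and is unique, so its amplitudes represent gauge invariants \cite{GS,KIS}. In this gauge the metric keeps its block form, and we write
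\begin{eqnarray}
\delta g_{ab}=2h_{ab}Q,\qquad \delta\rho=\rho\sigma Q,\qquad \delta\vp=\chi Q,\qquad \delta q=q\psi Q.
\end{eqnarray}
If $q=0$, the Maxwell perturbation is a test field. In that case $\psi$, $\tu$ and their equations are omitted below.

We use the standard linearized curvature of a warped product \cite{KIS}. Put $\delta\check g_{ab}=\check h_{ab}Q$, $\check h=\check g^{ab}\check h_{ab}$ and $\delta r=r\check\sigma Q$. Then
\begin{eqnarray}
\fl \delta G_{ab}=\delta_0G_{ab}\,Q+\frac{k^2}{2r^2}\Bigl[\check h_{ab}-\check g_{ab}\bigl(\check h+2(n-1)\check\sigma\bigr)\Bigr]Q,\nn\\
\fl \delta G_{aA}=\hf\Bigl[r^{2-n}\check\na^b(r^{n-2}\check h_{ab})-r\na_a(\check h/r)-2(n-1)\na_a\check\sigma\Bigr]D_AQ,\nn\\
\fl (\delta G_{AB})^{\rm TF}=-\hf\bigl(\check h+2(n-2)\check\sigma\bigr)(D_AD_BQ)^{\rm TF}.\nn
\end{eqnarray}
Here TF denotes the trace-free part, and $\delta_0$ is the variation computed as if $Q=1$. Maxwell's equations give $\delta F_{Ab}=q\,{\epsilon^a}_b\na_a\psi\,D_AQ/(k^2Zr^{n-2})$, and therefore
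\begin{eqnarray}
\delta\ct_{aA}=\Bigl(\ip\chi{\vp_a}-\frac{\tl}{2k^2}\na_a\psi\Bigr)D_AQ.\nn
\end{eqnarray}
The Einstein equations, the scalar field equation and $\rmd\,\delta F=0$ now read
\begin{eqnarray}
{h^a}_a=0,\label{l0}\\
\na^ah_{ab}=\na_b\sigma+2\be\sigma v_b+\ip\chi{\vp_b}-\frac{\tl}{2k^2}\na_b\psi,\label{l1}\\
\delta_0E_{ab}=\frac{k^2}{2\rho^2}(h_{ab}+\sigma g_{ab}),\label{l2}\\
\rho^2\delta_0J=k^2\chi,\label{l3}\\
\na^a(\tl\rho^2\na_a\psi)=k^2\bigl[\tl\bigl(\psi-2(1+\be)\sigma\bigr)+\ip{\tl'}\chi\bigr].\label{l4}
\end{eqnarray}
The only equation left out is the sheet trace of Einstein's equations. It follows from the others by the sheet component of the contracted Bianchi identity, since $D_AQ\not\equiv0$.

\section{Decoupling the master amplitudes from the constraints}\label{dec}

For a tensor $S_{ab}$, not necessarily symmetric, we write
\begin{eqnarray}
\fl s:=\trc S,\qquad (Sv)_a:=S_{ab}v^b,\qquad (vS)_b:=v^aS_{ab},\qquad [S]_{ab}:=S_{ab}-S_{ba},\nn\\
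\fl \omega_b[S]:=\na^aS_{ba}-\na_bs,\qquad (x\wedge y)_{ab}:=x_ay_b-x_by_a.\nn
\end{eqnarray}
Two identities special to two dimensions will be needed:
\begin{eqnarray}
\na_aS_{bc}-\na_bS_{ac}=g_{ac}\,\omega_b[S]-g_{bc}\,\omega_a[S],\label{i1}\\
(Sv)_av_b+v_a(vS)_b-s\,v_av_b-g_{ab}(v\cdot Sv-s\,v^2)=v^2S_{ab}.\label{i2}
\end{eqnarray}
The first holds because a three-index tensor with an antisymmetric pair is fixed by its trace. The second is checked in an orthonormal frame aligned with $v$, and extends to null $v$ by continuity.

Assume $H\neq0$. We displace the sheets by a vector $\eta^a$ and choose the new variables
\begin{eqnarray}
z_a:=\na_a\sigma-h_{ab}v^b+\hf\ip\chi{\vp_a}+\be\sigma v_a,\qquad \eta_a:=\frac{2\rho^2}Hz_a,\label{eta}\\
u:=\sigma-\eta\cdot v,\qquad \tu:=u-\hf\psi,\qquad Y:=\chi-\eta^a\vp_a.\label{X}
\end{eqnarray}
The master amplitudes are $X:=(u,\tu,Y)$. An auxiliary tensor $S_{ab}$ is defined by
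\begin{eqnarray}
h_{ab}=e_{ab}+\na_a\eta_b+(\eta\wedge v)_{ab},\qquad e_{ab}:=\be u\,g_{ab}-S_{ab}.\label{S}
\end{eqnarray}
We also use the first-order combinations
\begin{eqnarray}
\fl t_a:=\hf\ip Y{\vp_a},\qquad p_a:=\na_au+(Sv)_a+t_a,\qquad \tilde p_a:=\na_a\tu+(Sv)_a+t_a,\nn\\
\fl P_a:=\na_aY+S_{ab}\vp^b,\qquad L_a:=\frac{2\rho^2}{k^2}(\la_0p_a+\tl\tilde p_a),\qquad U:=\la_0u+\tl\tu,\label{mom}
\end{eqnarray}
and the background quantities
\begin{eqnarray}
B_{ab}:=\na_a\vp_b+v_a\vp_b+\be\vp_av_b-g_{ab}v^c\vp_c,\\
\cm Y:=k^2Y+W''Y+\frac{3-\be}2\rho^2\ip Y{\vp_a}\vp^a-\rho^2\Rm(Y,\vp_a)\vp^a.
\end{eqnarray}
The master system consists of the algebraic equation
\begin{eqnarray}
\fl H(s\,g_{ab}-S_{ba})=N_{ab},\qquad N_{ab}:=L_av_b+\rho^2\ip{P_a}{\vp_b}+Ug_{ab}-\rho^2\ip Y{B_{ab}},\label{m0}
\end{eqnarray}
and the differential equations
\begin{eqnarray}
\frac2{k^2}\na^a(\rho^2p_a)=s-2\be u,\label{m1}\\
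\frac2{k^2}\na^a(\tl\rho^2\tilde p_a)=\tl(s+2\tu)-\ip{\tl'}Y,\label{m2}\\
\na^a(\rho^2P_a)=\hf L^a\vp_a-\rho^2S^{ab}B_{ab}+\cm Y-\tl'\tu.\label{m3}
\end{eqnarray}

\medskip\noindent{\bf Theorem.} {\it Take any smooth solution of \eref{b1}--\eref{b3}, any $k^2>\max(0,n\kappa)$, and any region on which $H\neq0$.

(i) Equation \eref{m0} determines $S_{ab}$ uniquely as a linear function of $X$ and $\na_aX$.

(ii) With this $S_{ab}$, the map \eref{eta}--\eref{X} is a bijection from the smooth solutions of \eref{l0}--\eref{l4} to the smooth solutions of \eref{m1}--\eref{m3}. Its inverse is given by \eref{S} and
\begin{eqnarray}
\eta_a=\frac{2\rho^2}{k^2}p_a,\qquad \sigma=u+\eta\cdot v,\qquad \chi=Y+\eta^a\vp_a,\qquad \psi=2(u-\tu).\label{rec}
\end{eqnarray}

(iii) Equations \eref{m1}--\eref{m3} are equivalent to a wave system
\begin{eqnarray}
\cd^a\cd_aX=\cv X,\label{wave}
\end{eqnarray}
where the connection $\cd$ preserves a positive-definite fibre metric for which $\cv$ is symmetric.}

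\medskip
No separate condition is placed on $\na r$ or $\na\vp$. They may vanish or change causal character, so apparent horizons and trapped regions are allowed. Sections \ref{fwd} and \ref{bwd} prove (ii), treating \eref{m0} as one of the equations. Section \ref{wv} proves (i) and (iii).

\subsection{Derivation of the master system}\label{fwd}

For any vector $\eta$, inserting \eref{X} and \eref{S} into $z_a$ and using \eref{b1} gives
\begin{eqnarray}
z_a=p_a+(c-v^2)\eta_a.\label{zp}
\end{eqnarray}
By \eref{Hdef}, the definition $H\eta=2\rho^2z$ is therefore equivalent to $k^2\eta=2\rho^2p$. The trace of \eref{S} then turns \eref{l0} into \eref{m1}.

The bracket in \eref{l4} equals $\tl(\psi-2(1+\be)u)+\ip{\tl'}Y+\eta\cdot\na\tl$. Also $2\rho^2\tilde p=k^2\eta-\rho^2\na\psi$. Given \eref{m1}, it follows that \eref{l4} is equivalent to \eref{m2}.

Next consider \eref{l1}, whose left side is $\omega_b[h]$. Put $d_a:=t_a+\be uv_a$. From $\omega[\na\eta]=\ck\eta$, \eref{b1} and \eref{b3},
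\begin{eqnarray}
\fl \omega_b[h]-\na_b\sigma-2\be\sigma v_b-\ip\chi{\vp_b}=\omega_b[e]+v^a[\na\eta]_{ab}+(2\eta\cdot v-\na\cdot\eta)v_b\nn\\
+(\rho^{-2}\hat\kappa-2v^2)\eta_b-\na_bu-2d_b.\nn
\end{eqnarray}
Since $h$ is symmetric and trace-free, $[\na\eta]=[S]-2\eta\wedge v$ and $\na\cdot\eta=s-2\be u$. Moreover $\omega[e]=-\be\na u-\omega[S]$ and $\na u=p-Sv-t$. With these substitutions \eref{l1} is equivalent to
\begin{eqnarray}
\crr:=\omega[S]-vS-\be Sv+s\,v+\frac L{2\rho^2}+(1-\be)t=0,\label{R}
\end{eqnarray}
which may also be written
\begin{eqnarray}
\omega[e]=ve-(\trc e)v+\frac L{2\rho^2}-\be p+d.\label{Re}
\end{eqnarray}

The variations $(2h_{ab},\sigma,\chi,\psi)$ and $(e_{ab}+e_{ba},u,Y,\psi)$ differ by the Lie derivative of the background along $\eta$. Because $E_{ab}$ and $J$ vanish on the background, $\delta_0E_{ab}$ and $\delta_0J$ may be computed with the second variation. For this variation \eref{i1} gives
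\begin{eqnarray}
g_{cd}\,\delta_0\Gamma^d_{ab}=\na_ae_{bc}+g_{ab}\,\omega_c[e]-g_{ac}\,\omega_b[e].\nn
\end{eqnarray}
Put $y:=\na u-ev=p-d$ and $\hat P_a:=\na_aY-e_{ab}\vp^b=P_a-\be u\vp_a$. Then
\begin{eqnarray}
\fl \delta_0E_{ab}=\na_ay_b-{e_a}^c\na_cv_b+v_a\omega_b[e]-g_{ab}\,v\cdot\omega[e]+(1+\be)(y_av_b+v_ay_b)\nn\\
+\hf\ip{\hat P_a}{\vp_b}+\hf\ip{\vp_a}{\hat P_b}-g_{ab}\,\delta_0c,\label{dE}\\
\fl \rho^2\delta_0J=\na^a(\rho^2\hat P_a)+\rho^2\Bigl[(2y^a-\omega^a[e])\vp_a-e^{ab}\na_a\vp_b+\Rm(Y,\vp_a)\vp^a\Bigr]\nn\\
-W''Y+2\be uW'+\tl'\tu,\label{dJ}
\end{eqnarray}
where
\begin{eqnarray}
\fl \delta_0c=\hf\ip{\vp^a}{\hat P_a}-(1-\be)v\cdot y-\frac{W_1}{2\rho^2},\qquad W_1:=2(\hat\kappa-\be W)u+\ip{W'}Y+\hf\tl\psi.\nn
\end{eqnarray}

The right side of \eref{l2} is
\begin{eqnarray}
\na_ap_b+p_av_b+v_ap_b+(p\cdot v)g_{ab}+\frac{k^2}{2\rho^2}(e_{ab}+ug_{ab}).\nn
\end{eqnarray}
Its term $\na_ap_b$ cancels against the one in $\na_ay_b$. This cancellation is the reason for the choice \eref{eta}. The derivative that remains is
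\begin{eqnarray}
\fl \na_ad_b=\hf\ip{\hat P_a+e_{ac}\vp^c}{\vp_b}+\hf\ip Y{\na_a\vp_b}+\be(y+ev)_av_b+\be u\na_av_b.\nn
\end{eqnarray}
Now insert \eref{Re} and \eref{b1}. The explicit terms in $p$ cancel, and by \eref{i2} those in $e$ sum to $-He_{ab}/(2\rho^2)$. After multiplication by $2\rho^2$, equation \eref{l2} becomes
\begin{eqnarray}
\fl 0=-He_{ab}+v_aL_b+\rho^2\ip{\vp_a}{\hat P_b}+g_{ab}\bigl(W_1-k^2u-v\cdot L-\rho^2\ip{\vp^c}{\hat P_c}\bigr)\nn\\
-\rho^2\Bigl[\ip Y{\na_a\vp_b}+2\be u\na_av_b+2d_av_b+2\be v_ad_b+2(2-\be)g_{ab}\,v\cdot d\Bigr].\nn
\end{eqnarray}
Express $e$, $\hat P$ and $d$ through $S$, $P$ and $t$. By \eref{cdef} and \eref{b1}, the explicit terms in $u$ and $\psi$ sum to $-Ug_{ab}$. By \eref{b2}, those in $Y$ sum to $-\rho^2\ip Y{B_{ba}-g_{ab}\trc B}$. Thus, given \eref{R}, equation \eref{l2} is equivalent to
\begin{eqnarray}
HS_{ab}=g_{ab}\trc N-N_{ba},\label{m0b}
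\end{eqnarray}
and this is a rearrangement of \eref{m0}.

Finally, insert \eref{Re} into \eref{dJ} and use
\begin{eqnarray}
\na^a(\rho^2\hat P_a)=\na^a(\rho^2P_a)-\be uW'-\be\rho^2(p-Sv-t)^a\vp_a.\nn
\end{eqnarray}
The terms in $\be u$ cancel by \eref{b2}, and so do the two terms in $\be p$. The term $2\rho^2p^a\vp_a$ cancels against $k^2\eta^a\vp_a$ on the right of \eref{l3}. The terms in $S$ give $\rho^2S^{ab}B_{ab}$, and those in $t$ give $-(3-\be)\rho^2t^a\vp_a$. Given \eref{R}, equation \eref{l3} is therefore equivalent to \eref{m3}.

\subsection{Reconstruction of the perturbation}\label{bwd}

Let $(X,S)$ solve \eref{m0}--\eref{m3}, and define $\eta$, $\sigma$, $\chi$, $\psi$ and $h$ by \eref{rec} and \eref{S}. Then \eref{zp} gives \eref{eta}, and \eref{m1} gives \eref{l0}. It remains to show that $\crr=0$ and that $h$ is symmetric. The equivalences of Section \ref{fwd} then give \eref{l1}--\eref{l4}.

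We need two background identities. Applying $\omega$ to \eref{b1}, with $\omega[\na v]=\ck v$, gives
\begin{eqnarray}
\fl \na_bc=\hf\ip{\vp^a}{\na_b\vp_a}-\hf\ip{\Box\vp}{\vp_b}-\ck v_b-(1+\be)\Bigl[\Bigl(c-\hf T\Bigr)v_b+\hf T_{ab}v^a\Bigr].\nn
\end{eqnarray}
Together with \eref{b1} and \eref{b3} this yields
\begin{eqnarray}
\fl \na_bH=\bigl(\la-(1+\be)H\bigr)v_b+\rho^2w_b,\qquad w_b:=\ip{B_{ab}}{\vp^a}-\ip{\trc B}{\vp_b}.\label{dH}
\end{eqnarray}
Next, $\na^a\na_a\vp_b=\na_b\Box\vp+\ck\vp_b-\Rm(\vp_b,\vp_a)\vp^a$. Substituting \eref{b1}--\eref{b3} gives
\begin{eqnarray}
\fl \na^a(\rho^2B_{ab})=\cm\vp_b+\bigl(\hat\kappa-k^2-(1-\be)\rho^2c\bigr)\vp_b+v_b\bigl((1-\be)\rho^2v^a\vp_a-\be\rho^2\trc B-\tl'\bigr).\label{dB}
\end{eqnarray}

We now take the divergence of \eref{m0}. By \eref{dH}, its left side gives
\begin{eqnarray}
\bigl(\la-(1+\be)H\bigr)(sv-Sv)_b+\rho^2(sw-Sw)_b-H\omega_b[S].\label{left}
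\end{eqnarray}
Its right side gives
\begin{eqnarray}
\fl \na^aN_{ab}=(\na\cdot L)v_b+L^a\na_av_b+\ip{\na^a(\rho^2P_a)}{\vp_b}+\rho^2\ip{P^a}{\na_a\vp_b-B_{ab}}\nn\\
+\na_bU+\rho^2S^{ac}\ip{\vp_c}{B_{ab}}-\ip Y{\na^a(\rho^2B_{ab})}.\nn
\end{eqnarray}
Here we insert \eref{b1}, \eref{m3}, \eref{dB} and
\begin{eqnarray}
\na\cdot L=\la s-2\be\la_0u+2\tl\tu-\ip{\tl'}Y,\nn\\
\na_bU=\frac{k^2}{2\rho^2}L_b-\la(Sv+t)_b+\tu\bigl(\ip{\tl'}{\vp_b}-2(1+\be)\tl v_b\bigr),\nn\\
\ip{B_{ab}}{\vp_c}-\ip{B_{ac}}{\vp_b}=g_{ac}w_b-g_{ab}w_c.\nn
\end{eqnarray}
These three relations follow respectively from \eref{m1}--\eref{m2}, from \eref{mom}, and from the trace argument used for \eref{i1}. All terms containing $\cm$, $\tl'$ or $T_{ab}L^a$ cancel. Since
\begin{eqnarray}
\trc N=L\cdot v+\rho^2\ip{P^a}{\vp_a}+2U-\rho^2\ip Y{\trc B},\nn\\
{}[N]_{ab}=(L\wedge v)_{ab}+\rho^2\bigl(\ip{P_a}{\vp_b}-\ip{P_b}{\vp_a}\bigr)-2(1-\be)\rho^2(v\wedge t)_{ab},\nn
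\end{eqnarray}
what remains is
\begin{eqnarray}
\fl \na^aN_{ab}=\la(sv-Sv)_b+\rho^2(sw-Sw)_b-\be(\trc N)v_b-v^a[N]_{ab}+H\Bigl(\frac{L_b}{2\rho^2}+(1-\be)t_b\Bigr).\label{right}
\end{eqnarray}
By \eref{m0}, $\trc N=Hs$ and $[N]=H[S]$. Subtracting \eref{left} from \eref{right} therefore leaves $H\crr_b=0$, so $\crr=0$.

For the symmetry of $h$ we take the curl of $p$. Using \eref{i1} and \eref{b1}, and then the antisymmetric part of \eref{i2},
\begin{eqnarray}
\fl [\na p]_{ab}=\hf\bigl(\ip{P_a}{\vp_b}-\ip{P_b}{\vp_a}\bigr)+\bigl(v\wedge\omega[S]-c\,[S]+(1+\be)(Sv)\wedge v\bigr)_{ab}\nn\\
=\Bigl(v\wedge\crr+(v^2-c)[S]+\frac{[N]}{2\rho^2}\Bigr)_{ab}=\frac{k^2}{2\rho^2}[S]_{ab}.\nn
\end{eqnarray}
Hence $[h]=2\rho^2k^{-2}[\na p]-[S]=0$. The two maps are mutually inverse by \eref{zp}, which proves (ii).

\subsection{Wave form of the master system}\label{wv}

Put $\Pi_a:=(p_a,\tilde p_a,P_a)$ and $\Theta_a:=(v_a,v_a,\vp_a)$. Define a positive-definite fibre metric $\cg$ and a $\cg$-antisymmetric endomorphism $\sA$ by
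\begin{eqnarray}
\fl \cg(X,X):=\rho^2\Bigl[\frac2{k^2}(\la_0u^2+\tl\tu^2)+\ip YY\Bigr],\qquad \epsilon_{ab}\sA:=\Theta_b\,\cg(\Theta_a,\cdot)-\Theta_a\,\cg(\Theta_b,\cdot).
\end{eqnarray}
Let $(*x)_a:=\epsilon_{ab}x^b$, so that $*^2=1$, and let dots stand for terms algebraic in $X$. Then $N_{ab}=\cg(\Pi_a,\Theta_b)+\dots$ and $\Pi_a=\na_aX+S_{ab}\Theta^b+\dots$. Eliminating $S$ with \eref{m0b} gives
\begin{eqnarray}
(H+\sA\,*)\,\Pi=H\na X+\dots.\label{Pi}
\end{eqnarray}
Now $(H+\sA\,*)(H-\sA\,*)=H^2-\sA^2$, and antisymmetry of $\sA$ implies $H^2-\sA^2\geq H^2>0$. So \eref{Pi} determines $\Pi$, and \eref{m0b} then determines $S$. This proves (i).

Equations \eref{m0}--\eref{m3} are the Euler-Lagrange equations, for $S$, $u$, $\tu$ and $Y$ in that order, of
\begin{eqnarray}
\fl \mathscr L=-\hf\cg(\Pi_a,\Pi^a)+\hf H(s^2-S_{ab}S^{ba})-Us+\rho^2S^{ab}\ip Y{B_{ab}}\nn\\
+\be\la_0u^2-\tl\tu^2+\tu\ip{\tl'}Y-\hf\ip Y{\cm Y}.
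\end{eqnarray}
Eliminating $S$ by its own equation leaves a quadratic Lagrangian for $X$. The expression $\epsilon^{ab}\na_a\na_bX$ is algebraic in $X$, so \eref{Pi} shows that the principal part of $\na\cdot\Pi$ is $H^2(H^2-\sA^2)^{-1}\Box X$. The system is therefore given by an operator with principal part $\Box$, which is formally self-adjoint for the positive-definite metric
\begin{eqnarray}
\tilde\cg:=\cg\bigl(H^2(H^2-\sA^2)^{-1}\,\cdot\,,\,\cdot\,\bigr).
\end{eqnarray}
Any operator with principal part $\Box$ equals $\cd^a\cd_a-\cv$ for a unique connection $\cd$ and endomorphism $\cv$ \cite[Lemma 1.5.5]{BGP}. Its adjoint has the same form, with the $\tilde\cg$-dual connection and the transpose of $\cv$. Uniqueness forces $\cd\tilde\cg=0$ and makes $\cv$ symmetric. This proves (iii).

On a globally hyperbolic region, such an operator has a unique smooth solution for all smooth compactly supported Cauchy data \cite[Theorem 3.2.11]{BGP}. The data $(X,\cd X)$ are thus free, and \eref{rec} and \eref{S} solve the linearized constraints without integration.

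If the background is static, reflection in a static slice preserves $\cd$ and reverses the sign of its curvature 2-form on that slice. Hence $\cd$ is flat. In a parallel orthonormal frame \eref{wave} becomes $\Box X=\cv X$, which is the form found for one scalar field in \cite{JRR}.

\subsection{A single complex equation for one scalar field}

For $q=0$ and one real scalar field, the connection and potential have a compact form. Put $\nu:=(2\la/k^2)^{1/2}$ and $j:=\la/\nu$. Use the complex quantities
\begin{eqnarray}
X=\nu u+\rmi Y,\qquad \Theta_a=\nu v_a+\rmi\vp_a,\qquad \Pi_a=\nu p_a+\rmi P_a,\nn
\end{eqnarray}
with a bar for complex conjugation. Then $\sA=\rmi\ca$, and we define
\begin{eqnarray}
\ca\,\epsilon_{ab}=\nu\rho^2(v_a\vp_b-v_b\vp_a),\qquad \sH:=H+\rmi\ca\,*,\\
\alpha:=\hf\Bigl[\na H+(1+\be)Hv+\rmi*\bigl(\na\ca-(1-\be)\ca v\bigr)\Bigr],\qquad \xi:=j\Theta-\alpha.
\end{eqnarray}
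The background satisfies
\begin{eqnarray}
\rho^2(\Theta^aB_{ab}-\Theta_b\trc B)+\hf\nu H\vp_b=\rmi(2\alpha_b-j\Theta_b).\label{TB}
\end{eqnarray}
The imaginary part of \eref{TB} is \eref{dH}. The real part follows because \eref{b1} gives
\begin{eqnarray}
v^aB_{ab}-v_b\trc B=\bigl(\na^a+(1+\be)v^a\bigr)(v_a\vp_b-v_b\vp_a)+(v^2-c)\vp_b.\nn
\end{eqnarray}
We eliminate $S$ from \eref{mom}, \eref{m1} and \eref{m3} using \eref{m0b} and \eref{TB}. The result is
\begin{eqnarray}
\sH\Pi=H\na X+\alpha X+\xi\bar X,\label{c1}\\
H\na\cdot(\rho^2\Pi)=\rho^2(\bar\alpha\cdot\Pi+\xi\cdot\bar\Pi)+m_+X+(m_--\rmi j\rho^2\trc B)\bar X,\label{c2}\\
m_\pm:=j^2-\hf\be k^2H\pm\hf\Bigl[H\cm+\rho^4\bigl((\trc B)^2-B_{ab}B^{ba}\bigr)\Bigr].\nn
\end{eqnarray}
Now introduce an angle and a rescaled amplitude,
\begin{eqnarray}
\vt:=\arctan(\ca/H),\qquad f:=\rho\cos\vt,\qquad \Psi:=fX.
\end{eqnarray}
The operator $\sH^{-1}$ is Hermitian for the product $\bar x\cdot y$. The terms in $\na\bar X$ therefore cancel when \eref{c1} is inserted in \eref{c2}. Furthermore,
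\begin{eqnarray}
H\sH^{-1}=\cos^2\vt-\rmi\sin\vt\cos\vt\,*,\qquad \Im[\sH^{-1}\alpha]=\hf*(\na\vt-v\sin2\vt).\nn
\end{eqnarray}
Equation \eref{c2}, divided by $H$, thus becomes
\begin{eqnarray}
\na\cdot(f^2\na X)+2\rmi f^2(*\na\vt)\cdot\na X=n_1X+n_2\bar X,\nn\\
n_1:=H^{-1}\bigl[\rho^2(\bar\alpha\cdot\sH^{-1}\alpha+\bar\xi\cdot\sH^{-1}\xi)+m_+\bigr]-\na\cdot(\rho^2\sH^{-1}\alpha),\\
n_2:=H^{-1}\bigl[2\rho^2\bar\alpha\cdot\sH^{-1}\xi+m_--\rmi j\rho^2\trc B\bigr]-\na\cdot(\rho^2\sH^{-1}\xi),
\end{eqnarray}
with $\Im[n_1]=-(*\na\vt)\cdot\na f^2$. In terms of $\Psi$, the whole polar sector is
\begin{eqnarray}
(\na+\rmi*\na\vt)^a(\na+\rmi*\na\vt)_a\Psi=V_1\Psi+V_2\bar\Psi,\label{cz}\\
V_1:=\frac{\Box f}f+\na\vt\cdot\na\vt+\frac{\Re[n_1]}{f^2},\qquad V_2:=\frac{n_2}{f^2}.
\end{eqnarray}

The connection $*\na\vt$ has curvature $\Box\vt$, and a pointwise linear change of amplitudes only conjugates the curvature. The derivative coupling in \eref{cz} can therefore be removed locally by such a change if and only if $\Box\vt=0$.

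This condition does fail. The flat Friedmann solution with $n=2$ and $V=0$ has $g=\tau(-\rmd\tau^2+\rmd x^2)$, $r=\tau^{1/2}x$ and $\vp=\sqrt{3/2}\,\ln\tau$. There $H=\la$ and, with a suitable orientation, $\tan\vt=Cx/\tau$ with $C^2=3/(\la k^2)$. Hence
\begin{eqnarray}
\Box\vt=-\frac{2C(1+C^2)\,x}{(\tau^2+C^2x^2)^2}\neq0.
\end{eqnarray}
The usual cosmological splitting into scalar and tensor modes is not a pointwise change of this kind.

\subsection{The gravito-electric scalar and reduction to vacuum}

Let $n=2$. The Gauss equation of the sheets and Einstein's equations give
\begin{eqnarray}
\fl \ce=v^2-\frac\kappa{r^2}+\frac{\tl}{4r^2}+\frac V3-\frac T6,\qquad\mbox{so that}\qquad H=k^2-2\kappa-3r^2\ce+\hf\tl.\label{E}
\end{eqnarray}
For spherical sheets, $H>0$ for every $\ell\geq2$ wherever $r^2\ce<4/3$. On a compact region of any background, \eref{Hdef} shows that $H>0$ for all sufficiently large $k$.

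In RW gauge the perturbed sheets are shear-free. The formula for $\ce$ in \eref{E} then holds to first order, with $\kappa$ replaced by $\kappa+k^2\sigma Q$. Varying it as in Section \ref{fwd} gives the amplitude of the perturbed gravito-electric scalar,
\begin{eqnarray}
\delta\ce=\eta\cdot\na\ce-\frac U{r^2}-\frac13\ip{\vp^a}{P_a}+\Bigl\langle Y,\frac13V'+\frac{\tl'}{4r^2}-v^a\vp_a\Bigr\rangle.\label{dEE}
\end{eqnarray}

Finally, let $q=0$ and let $\vp$ be constant at a critical point of $V$. Then $\ce=-2M/r^3$ for a constant $M$, and
\begin{eqnarray}
H=\la+\frac{6M}r,\qquad \vt=0,\qquad B_{ab}=0,\qquad \alpha=\xi=\hf\la v.\nn
\end{eqnarray}
The real part of \eref{cz} is the covariant Zerilli equation,
\begin{eqnarray}
\Box(ru)=\Bigl[H\,\Box\frac1H+\frac{k^2\la}{r^2H}\Bigr]ru.
\end{eqnarray}
The shears and $\Pi_T$ in \eref{xi} now vanish, so $\Re[\Xi_V]=-\la\,\delta\ce/r^3$. Since $p=\na(rHu)/(rH)$, equation \eref{dEE} gives
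\begin{eqnarray}
\Re[\Xi_V]=\frac\la{k^2r^6}\Bigl[k^2\la\,ru-\frac{12M}H\na r\cdot\na(Hru)\Bigr].
\end{eqnarray}
The bracket is Chandrasekhar's transformation from Zerilli to RW solutions \cite{Chandra}. This recovers the source-free polar result of \cite{Burston}.

\section{Summary}

The polar perturbations of time-dependent Einstein-Maxwell-scalar space-times of LRS class II, and of their higher-dimensional analogues, reduce to an unconstrained self-adjoint wave system. It has one amplitude for each polar degree of freedom:
\begin{eqnarray}
\fl \mbox{Polar master amplitudes:}\qquad\Bigl\{\sigma-\eta\cdot v,\quad \sigma-\eta\cdot v-\hf\psi,\quad \chi-\eta^a\vp_a\Bigr\},\\
\fl \mbox{One scalar field, no charge:}\qquad \Psi=\rho\cos\vt\,\bigl[\nu(\sigma-\eta\cdot v)+\rmi(\chi-\eta^a\vp_a)\bigr].
\end{eqnarray}
These decouple from all other first-order quantities and determine them by differentiation. They are in general coupled to one another, through the potential and through a connection that is flat on static backgrounds.

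The result requires $k^2>\max(0,n\kappa)$ and $H\neq0$, as the vacuum Zerilli equation does. We have not treated charged scalars, background magnetic fields, or the additional prescribed first-order sources allowed in \cite{Burston}.

\section*{References}

\begin{thebibliography}{25}

\bibitem{Burston} Burston R B 2007 {\it 1+1+2 gravitational perturbations on LRS class II space-times: GEM scalar harmonic amplitudes} arXiv:0708.2559

\bibitem{Clarkson} Clarkson C and Barrett R 2003 \CQG {\bf 20} 3855

\bibitem{RW} Regge T and Wheeler J 1957 \PR {\bf 108} 1063

\bibitem{MP} Mukkamala G R and Pere\~niguez D 2024 {\it Decoupled gravitational wave equations in spherical symmetry from curvature wave equations} arXiv:2408.13557

\bibitem{Poisson} Poisson E 2025 {\it Mukkamala-Pere\~niguez master function for even-parity perturbations of the Schwarzschild spacetime} arXiv:2501.12377

\bibitem{Per} Pere\~niguez D 2026 {\it Unifying the Regge-Wheeler-Zerilli and Bardeen-Press-Teukolsky formalisms on spherical backgrounds} arXiv:2605.04147

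\bibitem{GS} Gerlach U H and Sengupta U K 1979 {\it Phys. Rev. D} {\bf 19} 2268; 1980 {\it Phys. Rev. D} {\bf 22} 1300

\bibitem{Zerilli} Zerilli F J 1970 {\it Phys. Rev. D} {\bf 2} 2141

\bibitem{Moncrief} Moncrief V 1974 {\it Ann. Phys.} {\bf 88} 323

\bibitem{KI} Kodama H and Ishibashi A 2004 {\it Prog. Theor. Phys.} {\bf 111} 29

\bibitem{JRR} Jansen A, Rostworowski A and Rutkowski M 2019 {\it Master equations and stability of Einstein-Maxwell-scalar black holes} arXiv:1909.04049

\bibitem{MG} Mart\'in-Garc\'ia J M and Gundlach C 1999 {\it Phys. Rev. D} {\bf 59} 064031; Gundlach C and Mart\'in-Garc\'ia J M 2000 {\it Phys. Rev. D} {\bf 61} 084024

\bibitem{Ros} Rostworowski A 2020 {\it Phys. Rev. D} {\bf 101} 083512

\bibitem{Briz} Brizuela D 2015 {\it A generalization of the Zerilli master variable for a dynamical spherical spacetime} arXiv:1505.05278

\bibitem{ST} Sarbach O and Tiglio M 2001 {\it Phys. Rev. D} {\bf 64} 084016

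\bibitem{COS} Chaverra E, Ortiz N and Sarbach O 2013 {\it Phys. Rev. D} {\bf 87} 044015

\bibitem{GKV} Grumiller D, Kummer W and Vassilevich D V 2002 {\it Phys. Rep.} {\bf 369} 327

\bibitem{KIS} Kodama H, Ishibashi A and Seto O 2000 {\it Phys. Rev. D} {\bf 62} 064022

\bibitem{BGP} B\"ar C, Ginoux N and Pf\"affle F 2007 {\it Wave Equations on Lorentzian Manifolds and Quantization} (Z\"urich: European Mathematical Society)

\bibitem{Chandra} Chandrasekhar S 1975 {\it Proc. R. Soc. Lond. A} {\bf 343} 289

\end{thebibliography}
\end{document}
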